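\documentclass[a4paper, 11pt, fleqn, leqno]{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{subcaption}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Cluster Vertex Deletion on Chordal Graphs via Minimum Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Cao and Li~[arXiv, 2026] proved that weighted cluster vertex deletion can be
  solved in polynomial time on chordal graphs, using clique trees, an exchange
  argument, and submodular function minimization.  We give a short proof that
  needs none of the three.  We insert the vertices along a perfect elimination
  ordering and record how much each one raises the optimum.  With these
  increments as weights, the best cluster for the next vertex is found by
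  computing maximum-weight independent sets in bipartite graphs.  The bound on
  the running time drops from $O(n^7)$ to $O(n^5)$.
\end{abstract}

\section{Introduction}

Throughout, $G$ is a finite simple graph with $n$ vertices, $m$ edges, and
vertex weights $w : V(G)\to\mathbb{Q}$ of arbitrary sign.  For
$X\subseteq V(G)$, the set $N[X]$ consists of $X$ and all vertices of $G$ with a
neighbor in $X$, and $N[v]$ stands for $N[\{v\}]$.  If $f$ is a function on
vertices, then $f(X)$ is the sum of its values on $X$.  We identify a component
of a graph with its vertex set.

The \emph{cluster vertex deletion} problem asks for a lightest set of vertices
whose removal leaves a \emph{cluster graph}, that is, a disjoint union of
complete graphs.  It is NP-hard in general~\cite{lewis}.  Its complexity on
\emph{chordal} graphs, those in which every induced cycle is a triangle, was
left open in several papers~\cite{cao18,aprile,chakraborty,hsieh}.
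Polynomial-time algorithms were first found for subclasses: by Cao et
al.~\cite{cao18} for split graphs and interval graphs, and by Chakraborty et
al.~\cite{chakraborty} for well-partitioned chordal graphs.

Cao and Li~\cite{caoli} settled the question with an $O(n^7)$-time dynamic
program on a clique tree.  The hard step is to choose, among exponentially many
candidates, the cluster that meets the current node of the tree.  They prove
that the objective of this choice is supermodular, by exchanging clusters
between two optimal solutions, and then call a general algorithm for submodular
function minimization.  We know of no other proof of their theorem.  Fiorini et
al.~\cite{fiorini} have since reduced further instances to the chordal case in
their study of integer programs with bounded subdeterminants.

\paragraph{Our contribution.}
We give a simpler proof of the theorem of Cao and Li, with a better time bound.

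\begin{theorem}\label{thm:alg}
  Given a vertex-weighted chordal graph, one can find a minimum-weight cluster
  vertex deletion set in polynomial time, using
  $O((n+m)\,n^3) = O(n^5)$ arithmetic operations.
\end{theorem}

As in~\cite{caoli}, we look for the vertices to keep.  A \emph{solution} is a
possibly empty vertex set that induces a cluster graph, and its \emph{clusters}
are the components of that graph.  Let $\psi(G)$ be the largest weight of a
solution.  The lightest deletion sets are the complements of the heaviest
solutions.  Observe that $\psi$ is additive over the components of a graph, and
that it does not increase when a vertex is deleted.

The proof relies on two textbook results.
\begin{itemize}
\item Every chordal graph has a \emph{perfect elimination ordering}, and one can
  be found in linear time~\cite{rose}.  This is an ordering $v_1,\ldots,v_n$ of
  the vertices in which $K_h = N[v_h]\cap\{v_h,\ldots,v_n\}$ is a clique for
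  every $h$.
\item A maximum-weight independent set of a bipartite graph on at most $n$
  vertices can be found by one minimum cut computation,\footnote{Discard the
  vertices of negative weight, and call the two sides $A$ and $R$.  Add an arc
  from a source to each vertex of $A$ and from each vertex of $R$ to a sink,
  with the weight of the vertex as capacity.  Direct the edges from $A$ to $R$,
  with infinite capacity.  A cut has finite capacity exactly when the vertices
  of $A$ on its source side and those of $R$ on its sink side form an
  independent set, and the capacity is then the weight of the remaining
  vertices.} and hence with $O(n^3)$ arithmetic operations~\cite{goldberg}.
\end{itemize}

Let $G$ be chordal and fix a perfect elimination ordering; the words
``earlier,'' ``later,'' ``first,'' and ``last'' will refer to it.  Our
subproblems are its prefixes.  For $i = 0,\ldots,n$, let
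$V_i = \{v_1,\ldots,v_i\}$ and $G_i = G[V_i]$, so that $\psi(G_0) = 0$.  Define
the \emph{gain} of $v_i$ to be
\[
  y(v_i) = \psi(G_i) - \psi(G_{i-1}) \ge 0.
\]
The optimum of a prefix is trivially the sum of the gains of its vertices.  The
whole proof rests on the fact that this stays true after we remove a clique
containing the last vertex, together with its neighbors.

\begin{theorem}\label{thm:gain}
  Let $C$ be a clique of $G_i$ containing $v_i$, and let
  $U = V_i\setminus N[C]$.  Then
  \[
    \psi(G[U]) = y(U).
  \]
  Moreover, a component of $G[U]$ with last vertex $v_j$ is also a component
  of~$G_j$.
\end{theorem}

The gains do not depend on $C$.  When choosing the cluster of $v_i$, we may
therefore forget all edges among the non-neighbors of $v_i$, provided that we
weight these vertices by their gains.  Once we have guessed a clique $K_h$
containing the cluster, what remains is a bipartite problem.
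Section~\ref{sec:chordal} carries this out, and Section~\ref{sec:gain} proves
Theorem~\ref{thm:gain} with one shortest path and one telescoping sum.

Several ingredients come from earlier work.  The outline of the dynamic program
is that of Cao and Li: guess a clique containing one cluster, and look up the
rest among smaller subproblems.  The last sentence of Theorem~\ref{thm:gain} is
the counterpart of~\cite[Lemma~3.2]{caoli}, and the components in it are
familiar as subtrees of the elimination tree~\cite{liu}.  Chakraborty et
al.~\cite{chakraborty} already used weighted bipartite vertex cover for their
subclass.  The gains are modeled on the dual variables in Frank's algorithm for
weighted independent sets in chordal graphs~\cite{frank} and in algorithms for
packing subtrees of a tree~\cite{barany,aghezzaf}; in particular, Aghezzaf et
al.~\cite{aghezzaf} reduce such packing problems to the choice of one rooted
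subtree.  Related views of induced subgraphs of chordal graphs as packings of
connected pieces appear in~\cite{cameron,dupont}.  What we add is the
observation that gains turn the objective of Cao and Li into an explicit
formula, which a minimum cut optimizes.  No result from these papers is used in
our proof.

\section{Split graphs}

This section is a warm-up, and nothing later depends on it.  A graph is
\emph{split} if its vertex set is the disjoint union of a clique $K$ and an
independent set $I$.  Suppose here that the weights are nonnegative.  The best
solution avoiding $K$ is $I$.  Any other solution contains a vertex $v\in K$,
whose cluster $C$ lies in a clique $Q$ that is either $K$ or $N[u]$ for some
$u\in I$.  The graph $G - N[v]$ has no edges, and so
\begin{equation}\label{eq:split}
  \psi(G - N[C]) = w(V(G)\setminus N[C]).
\end{equation}
For fixed $v$ and $Q$, the best such solution thus consists of $v$ and a
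maximum-weight independent set of the bipartite graph formed by the edges
between $Q\setminus\{v\}$ and $V(G)\setminus N[v]$.  On chordal graphs
\eqref{eq:split} fails, and Theorem~\ref{thm:gain} repairs it by putting $y$ in
place of $w$.

Conversely, every algorithm for our problem has to solve the bipartite one.
Take a bipartite graph $B$ with sides $A$ and $R$ and nonnegative weights.  Add
a vertex $v$ heavier than all the others together, and make $A\cup\{v\}$ a
clique.  In the resulting split graph every optimal solution contains $v$, and a
set $S$ containing $v$ is a solution exactly when $S\setminus\{v\}$ is
independent in $B$.

\section{Chordal graphs}\label{sec:chordal}

In this section we derive Theorem~\ref{thm:alg} from Theorem~\ref{thm:gain}.
For each pair $h\le i$ with $v_i\in K_h$, let $B_{h,i}$ be the bipartite graph
with sides
\[
  A = K_h\cap V_{i-1}, \text{ weighted by } w,
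  \qquad\text{and}\qquad
  R = V_{i-1}\setminus N[v_i], \text{ weighted by } y,
\]
whose edges are the edges of $G$ between $A$ and $R$.  The sides are disjoint
because $K_h\subseteq N[v_i]$.  Let $\alpha(B_{h,i})$ be the largest weight of
an independent set of $B_{h,i}$.  Figure~\ref{fig:example} shows an example.

\begin{figure}[h]
  \centering\small
  \tikzset{vx/.style={circle, draw, fill=white, inner sep=1.5pt}}
  \begin{subfigure}[b]{0.45\linewidth}
    \centering
    \begin{tikzpicture}
      \node[vx, label=below:$v_1$] (1) at (0,0) {};
      \node[vx, label=below:$v_2$] (2) at (1.2,0) {};
      \node[vx, label=above:$v_3$] (3) at (1.8,1) {};
      \node[vx, label=below:$v_4$] (4) at (2.4,0) {};
      \node[vx, label=above:$v_5$] (5) at (3,1) {};
      \node[vx, label=below:$v_6$] (6) at (3.6,0) {};
      \draw (1) -- (2) -- (3) -- (4) -- (5) -- (6) -- (4) -- (2);
    \end{tikzpicture}
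    \caption{}
  \end{subfigure}
  \begin{subfigure}[b]{0.45\linewidth}
    \centering
    \begin{tikzpicture}
      \node[vx, label=below:{$v_1\,(1)$}] (1) at (0,0) {};
      \node[vx, label=below:{$v_2\,(1)$}] (2) at (1.5,0) {};
      \node[vx, label=below:{$v_3\,(0)$}] (3) at (3,0) {};
      \node[vx, label=above:{$v_4\,(1)$}] (4) at (1.5,1) {};
      \node[vx, label=above:{$v_5\,(1)$}] (5) at (3,1) {};
      \node at (-1,1) {$A$};
      \node at (-1,0) {$R$};
      \draw (2) -- (4) -- (3);
    \end{tikzpicture}
    \caption{}
  \end{subfigure}
  \caption{(a) A chordal graph with unit weights, in which $v_1,\ldots,v_5$ have
    gains $1,1,0,1,0$.  (b) The graph $B_{4,6}$, with weights in parentheses.
    Here $\psi(G_6) = w(v_6) + \alpha(B_{4,6}) = 1 + 3$.}
  \label{fig:example}
\end{figure}

\begin{lemma}\label{lem:recurrence}
  For $i = 1,\ldots,n$,
  \begin{equation}\label{eq:recurrence}
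    \psi(G_i) = \max\Bigl\{\psi(G_{i-1}),\;
      w(v_i) + \max_{h:\, v_i\in K_h}\alpha(B_{h,i})\Bigr\}.
  \end{equation}
\end{lemma}
\begin{proof}
  The best solution of $G_i$ that avoids $v_i$ has weight $\psi(G_{i-1})$.  In
  any other solution, $v_i$ belongs to a cluster $C$, and $C\subseteq K_h$ for
  the first vertex $v_h$ of $C$.  The candidates for $C$ are therefore the sets
  $X\cup\{v_i\}$ with $X$ a subset of the side $A$ of some $B_{h,i}$.  All these
  sets are cliques.

  Fix $h$ and $X$, and let $C = X\cup\{v_i\}$ and
  $U = V_i\setminus N[C] = R\setminus N[X]$.  By Theorem~\ref{thm:gain}, the
  best solution of $G_i$ having $C$ as a cluster has weight
  \[
    w(C) + \psi(G[U]) = w(v_i) + w(X) + y(U).
  \]
  Since gains are nonnegative, $X\cup U$ is a heaviest independent set of
  $B_{h,i}$ among those whose intersection with $A$ is $X$.  Its weight is
  $w(X) + y(U)$, so the maximum of this quantity over all $X\subseteq A$ is
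  $\alpha(B_{h,i})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
  Find a perfect elimination ordering, and evaluate \eqref{eq:recurrence} for
  $i = 1,\ldots,n$ in turn.  Step $i$ uses only gains of vertices in $V_{i-1}$,
  which are known by then.

  We also store an optimal solution $S_i$ of $G_i$, starting from
  $S_0 = \emptyset$.  If $\psi(G_i) = \psi(G_{i-1})$, let $S_i = S_{i-1}$.
  Otherwise, take an independent set attaining the maximum in
  \eqref{eq:recurrence}, let $X$ be its intersection with $A$, and define $C$
  and $U$ as above.  By Theorem~\ref{thm:gain}, a component $D$ of $G[U]$ with
  last vertex $v_j$ is a component of $G_j$, where $j<i$, and so $S_j\cap D$ is
  an optimal solution of $G[D]$.  Let $S_i$ be the union of $C$ and these sets.
  In the end, return $V(G)\setminus S_n$.

  There is one graph $B_{h,i}$ for each vertex and each edge of $G$, and each
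  costs $O(n^3)$ operations.  This dominates the rest of the work.  After
  multiplying $w$ by a common denominator, all optima and gains are integers
  between $0$ and $\sum_v |w(v)|$, so the numbers involved have polynomial
  length.
\end{proof}

\section{Theorem~\ref{thm:gain}: Additivity of the gains}\label{sec:gain}

The gain of $v_j$ is determined by its component in $G_j$.  We show that if
$v_j$ survives the removal of $N[C]$, then so does this entire component.
Hence, when $G[U]$ is built up in the same order, each vertex gains exactly what
it gained in $G$.

\begin{proof}[Proof of Theorem~\ref{thm:gain}]
  Let $v_j\in U$, so that $j<i$, and let $D_j$ be the component of $G_j$
  containing $v_j$.  We claim that
  \begin{equation}\label{eq:inside}
    D_j\subseteq U.
  \end{equation}
  Otherwise $D_j$ meets $N[C]$, so $G[D_j\cup C]$ is connected.  Let $P$ be a
  shortest path from $v_j$ to $v_i$ in this graph.  Since $v_j\notin N[C]$, the
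  neighbor of $v_j$ on $P$ lies in $D_j$, and is thus earlier than both $v_j$
  and $v_i$.  Hence the vertex $v_h$ of smallest index on $P$ is not an end of
  $P$.  Its two neighbors on $P$ belong to the clique $K_h$, so $P$ can be
  shortened, a contradiction.

  By \eqref{eq:inside}, $D_j$ is a component of both $G_j$ and $G[U\cap V_j]$.
  As $\psi$ is additive over components,
  \[
    \psi(G[U\cap V_j]) - \psi(G[U\cap V_{j-1}])
    = \psi(G[D_j]) - \psi(G[D_j] - v_j)
    = \psi(G_j) - \psi(G_{j-1}) = y(v_j).
  \]
  For $v_j\notin U$ the leftmost difference is zero.  Summing over
  $j = 1,\ldots,i$ gives $\psi(G[U]) = y(U)$.

  Finally, let $D$ be a component of $G[U]$ with last vertex $v_j$.  Being
  connected and contained in $V_j$, it is a subset of $D_j$.  By
  \eqref{eq:inside}, $D_j$ is a connected subset of $U$, and so $D = D_j$.
\end{proof}

The proof of Theorem~\ref{thm:alg} is now complete.  Although we did not need
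it, the supermodularity theorem of Cao and Li~\cite[Theorem~1.2]{caoli} also
follows, in a more explicit form.  For a subset $X$ of a clique, let
$g(X) = w(X) + \psi(G - N[X])$.  This is the largest weight of a solution having
$X$ as a cluster, with no constraint if $X$ is empty.

\begin{corollary}
  For every clique $K$ of a weighted chordal graph $G$, there is a nonnegative
  function $y$ on $V(G)$ such that
  \[
    g(X) = \psi(G) + w(X) - y(N[X]) \qquad\text{for all } X\subseteq K.
  \]
  Consequently, $g(X\cup Y) + g(X\cap Y)\ge g(X) + g(Y)$ for all
  $X,Y\subseteq K$.
\end{corollary}
\begin{proof}
  A chordal graph that is not complete has two nonadjacent vertices whose
  neighborhoods are cliques~\cite{dirac}, and at most one of them is in $K$.
  Eliminating such vertices outside $K$ one at a time, we obtain a perfect
  elimination ordering that ends with $K$.  Let $y$ be its gains; then
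  $y(V(G)) = \psi(G)$.  The formula is trivial for $X = \emptyset$.  Otherwise,
  let $v_i$ be the last vertex of $X$.  All later vertices lie in
  $K\subseteq N[X]$, so $V(G)\setminus N[X] = V_i\setminus N[X]$, and
  Theorem~\ref{thm:gain} gives $\psi(G - N[X]) = \psi(G) - y(N[X])$.  The
  inequality follows because $y\ge 0$, $N[X\cup Y] = N[X]\cup N[Y]$, and
  $N[X\cap Y]\subseteq N[X]\cap N[Y]$.
\end{proof}

\end{document}
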